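# A one-involution proof of Dehornoy's reduction theorem for normal sequences of braids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dehornoy proved that the $n!\times n!$ matrix counting Garside normal forms of positive $n$-braids can be replaced by a matrix indexed by the partitions of $n$. We prove the full theorem from one involution on words, of Bender–Knuth type, and one invariant subspace. The proof needs no contingency tables, inclusion–exclusion or symmetric functions. As complements, we compute the determinant of the reduced matrix and derive Dehornoy's fixed-degree formulas from a single identity.

## 1. The theorem and its known proofs

Write $[n]=\{1,\dots,n\}$. For a permutation $x\in S_n$, put
$$R(x)=\{i\in[n-1] : x(i)>x(i+1)\},\qquad L(x)=R(x^{-1}).$$
A sequence $(x_1,\dots,x_d)$ in $S_n$ is *normal* if $R(x_k)\supseteq L(x_{k+1})$ for all $k<d$.

Identify permutations with simple braids. The normal sequences of length $d$ are then the Garside normal forms, padded with trivial factors, of the positive braids dividing $\Delta_n^d$ [5], [6, Ch. 9]. This standard dictionary is the only place where braids enter.

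Let $b_{n,d}$ be the number of normal sequences of length $d$, and let $b_{n,d}(y)$ be the number that end in $y$. The transfer matrix $M_n$ has entry $M_n(x,y)=1$ if $R(x)\supseteq L(y)$, and $0$ otherwise.

A set $J\subseteq[n-1]$ divides $[n]$ into intervals called *blocks*, with $i$ and $i+1$ in the same block exactly when $i\in J$. Let $c(J)$ list the block sizes from left to right, and let $\lambda(J)$ be the partition obtained by sorting this list. For a partition $\mu$ of $n$, let $J_\mu$ be the set with $c(J_\mu)=\mu$. The *type* of $x$ is $\lambda(L(x))$.

Dehornoy's reduced matrix is indexed by the $p(n)$ partitions of $n$:
$$\overline M_n(\lambda,\mu)=\#\{x\in S_n : x\text{ has type }\lambda,\ R(x)\supseteq J_\mu\}.$$
We write $\mathbf 1$ for a row vector of ones.

**Theorem 1** (Dehornoy [4, Prop. 3.9]). *Let $n,d\ge1$.*

*(a) $\det(tI-M_n)=t^{\,n!-p(n)}\det(tI-\overline M_n)$.*

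*(b) If $y$ has type $\lambda$, then $b_{n,d}(y)=(\mathbf 1\,\overline M_n^{\,d-1})_\lambda$. In particular, $b_{n,d}=(\mathbf 1\,\overline M_n^{\,d})_{(1,\dots,1)}$.*

### Previous proofs

The difficulty is to show that
$$a(I,J)=\#\{x\in S_n : L(x)=I,\ R(x)\supseteq J\}$$
does not depend on the order of the blocks of $J$. I know of three routes.

1. Dehornoy [4] encodes permutations as words and relaxes $L(x)=I$ to $L(x)\supseteq I$. He identifies the relaxed count with a number of nonnegative integer matrices with given row and column sums, and recovers $a(I,J)$ by inclusion–exclusion. He then reduces $M_n$ twice, through a matrix of size $2^{n-1}$.

2. Gebhardt [7] independently obtains a $p(n)\times p(n)$ matrix for the growth function. He starts from an automaton with $2^{n-1}$ states, identifies a relaxed count with a number of bipartite graphs with given degrees, and applies Möbius inversion.

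3. One can quote a theorem that contains the symmetry. This is done in [4, Remark 3.6] with Solomon's descent algebra [12], an argument that covers all finite Coxeter groups. Alternatively, $a(I,J)$ is a coefficient of a ribbon Schur function, and skew Schur functions are symmetric [8], [13, Ch. 7].

### What is new

Section 2 proves the symmetry by a direct bijection that preserves $L(x)$ exactly. This removes the relaxed count, its model by matrices or graphs, and the inversion step. A single invariant subspace then gives both (a) and (b), so the intermediate matrix is never constructed. Nothing beyond elementary linear algebra is quoted.

The encoding by words is classical and also appears in [4]. The involution is the rule of Bender and Knuth [1] for a ribbon shape. Descent-preserving involutions on words are also obtained by transporting that rule through the RSK correspondence; see [11]. Here the rule acts on the word itself and needs no tableaux. My contribution is this route to Theorem 1, not the rule.

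Sections 3 and 4 are complements and play no part in the proof. I have not found the determinant formula of Section 3 in the literature.

## 2. Proof of Theorem 1

**Lemma 2.** *The number $a(I,J)$ depends only on $I$ and $\lambda(J)$.*

*Proof.* Let $c(J)=(q_1,\dots,q_k)$. The condition $R(x)\supseteq J$ says that $x$ decreases on each block. Such an $x$ is specified by saying which values go into which block. Record this in a word $u=u_1\cdots u_n$, where the value $i$ goes into block number $u_i$. Every word of *content* $(q_1,\dots,q_k)$, meaning that each letter $j$ occurs $q_j$ times, arises exactly once. The value $i+1$ stands to the right of $i$ exactly when it lies in a later block, so
$$i\notin L(x)\iff u_i<u_{i+1}.\tag{1}$$
Call such an $i$ an *ascent* of $u$.

Any reordering of $(q_1,\dots,q_k)$ is a product of adjacent swaps. So, for letters $a$ and $b=a+1$, it suffices to find an involution on words that preserves the set of ascents and exchanges the numbers of $a$'s and $b$'s. A *factor* is a string of consecutive letters.

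> Freeze every factor $ab$, and every letter other than $a$ and $b$. Each maximal unfrozen factor has the form $b^ra^s$. Replace it by $b^sa^r$.

Frozen $a$'s and $b$'s come in pairs $ab$. Hence the rule exchanges the numbers of $a$'s and $b$'s, and a maximal unfrozen factor is never preceded by $a$ or followed by $b$. Consequently the rule neither creates nor destroys a factor $ab$. The same positions are therefore frozen in the new word, and the rule is an involution.

The ascents involving only $a$ and $b$ are the factors $ab$, which are preserved. The other ascents are preserved because any third letter compares with $a$ as it does with $b$. ∎

For example, with $a=1$, $b=2$ and frozen letters underlined,
$$2\,1\,1\,1\,\underline{1\,2}\,2\,\underline{3}\,1\quad\longleftrightarrow\quad 2\,2\,2\,1\,\underline{1\,2}\,1\,\underline{3}\,2 .$$
The contents are $(5,3,1)$ and $(3,5,1)$, and both words have ascent set $\{5,7\}$.

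*Proof of Theorem 1.* Regard row vectors as functions $f:S_n\to\mathbb Q$, so that
$$(fM_n)(y)=\sum_{x:\ R(x)\supseteq L(y)}f(x).\tag{2}$$
Let $V$ be the space of functions that depend only on the type. Every type $\lambda$ occurs, since the permutation reversing each block of $J_\lambda$ has $L=J_\lambda$. So the indicator functions $e_\lambda$ of the $p(n)$ types form a basis of $V$.

For every $f$, the sum (2) depends only on $L(y)$. If $f(x)$ itself depends only on $L(x)$, then by Lemma 2 the sum depends only on the type of $y$. Thus $M_n$ preserves $V$, and $M_n^2$ maps every function into $V$. Taking $f=e_\lambda$ and $L(y)=J_\mu$ in (2) gives
$$e_\lambda M_n=\sum_\mu \overline M_n(\lambda,\mu)\,e_\mu .$$
So $M_n$ acts on $V$ with matrix $\overline M_n$, and it is nilpotent on the quotient by $V$. This proves (a).

By the definition of $M_n$, we have $b_{n,d}(y)=(\mathbf 1M_n^{d-1})(y)$. The constant function $\mathbf 1=\sum_\lambda e_\lambda$ lies in $V$, which gives the first formula of (b). Finally, $L(\mathrm{id})=\emptyset$, so the identity has type $(1,\dots,1)$ and can be appended to any normal sequence. Hence $b_{n,d}=b_{n,d+1}(\mathrm{id})$, which gives the second formula. ∎

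**Remark.** If $y$ and $y'$ have the same type, the proof gives an explicit bijection between the normal sequences $(x_1,\dots,x_{d-1},y)$ and those of the same length ending in $y'$. Apply the involutions to the word of $x_{d-1}$. Since $L(x_{d-1})$ is preserved, all earlier factors stay as they are.

## 3. Complement: the size $p(n)$ is optimal

Let $\ell(\lambda)$ be the number of parts of $\lambda$, and let $m_i(\lambda)$ be the number of parts equal to $i$.

**Proposition 3.**
$$\det\overline M_n=\prod_{\lambda\vdash n}\frac{\ell(\lambda)!}{m_1(\lambda)!\,m_2(\lambda)!\cdots}.$$
*Hence $M_n$ has exactly $p(n)$ nonzero eigenvalues, counted with multiplicity. No matrix smaller than $\overline M_n$ has the same characteristic polynomial up to a power of $t$.*

*Proof.* Here we do use the relaxed count of [4]. Let $h_m$ be the sum of all monomials of degree $m$ in $t_1,t_2,\dots$. It is the generating function of weakly decreasing words of length $m$. Let $H(\lambda,\mu)$ be the coefficient of $t^\mu$ in $h_{\lambda_1}h_{\lambda_2}\cdots$. It is classical that $H=K^{\mathsf T}K$, where $K$ is the unitriangular Kostka matrix [13, Prop. 7.10.5, Cor. 7.12.3]. Thus $\det H=1$.

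By (1), $H(\lambda(I),\mu)$ counts the $x$ with $L(x)\supseteq I$ and $R(x)\supseteq J_\mu$. Inclusion–exclusion gives
$$\overline M_n(\lambda,\mu)=\sum_{I:\ \lambda(I)=\lambda}\ \sum_{I'\supseteq I}(-1)^{|I'\setminus I|}H(\lambda(I'),\mu).$$
If $I'\supsetneq I$, then $I'$ has fewer blocks than $I$. So $\overline M_n=CH$, where $C$ is triangular when partitions are ordered by number of parts. The diagonal entry $C(\lambda,\lambda)$ is the number of sets $I$ with $\lambda(I)=\lambda$, which is the stated multinomial coefficient. The remaining assertions follow from Theorem 1(a). ∎

For $n=1,\dots,6$ this gives $1,1,2,6,144,8640$, in agreement with the characteristic polynomials tabulated in [4]. A determinant formula for the dual braid monoid appears in [2].

Hivert, Novelli and Thibon [9] proved that the characteristic polynomial of $M_{n-1}$ divides that of $M_n$. With Proposition 3, it follows that the spectrum of $\overline M_n$ is that of $\overline M_{n-1}$ together with $p(n)-p(n-1)$ nonzero eigenvalues. Dehornoy also conjectured that these new eigenvalues are simple. That is not proved here.

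## 4. Complement: the fixed-degree formulas

The other results of [4] concern $d\le4$ and are proved there by separate arguments. They follow from the encoding (1) and one identity. Let $\Delta_m\in S_n$ reverse $[m]$ and fix the other points, with $\Delta_0=\mathrm{id}$.

**Proposition 4** (Dehornoy [4, §4]). *Put $b_{0,2}=1$. For $1\le r\le n$:*

*(i) $\sum_{m=0}^n(-1)^m\binom nm^2b_{n-m,2}=0$. Equivalently, $\sum_n b_{n,2}z^n/n!^2$ is the reciprocal of $\sum_n(-z)^n/n!^2$.*

*(ii) $b_{n,2}(\Delta_{n-r})=n!/(n-r)!$.*

*(iii) There are integer-valued polynomials $P_{r,i}$ of degree at most $r+1-i$ such that*
$$b_{n,3}(\Delta_{n-r})=r!\,(r+1)^n+\sum_{i=1}^rP_{r,i}(n)\,i^{\,n-r+i-1}.$$
*For $r=1$ the value is $2^n-1$, and for $r=2$ it is $2\cdot3^n-(n+6)2^{n-1}+1$.*

*(iv) $b_{n,4}(\Delta_{n-1})=\sum_{i=0}^{n-1}n!/i!$.*

Part (iii) corrects some slips in the arXiv text of [4]. That text interchanges $r$ and $n-r$ on the right, prints $2^{n-1}$ for $2^n-1$, and says "integer coefficients" for "integer-valued".

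*Proof.* For $w\in S_n$ and a word $u$ of length $n$, call $i\in[n-1]$ *bad* if $w(i)<w(i+1)$ and $u_i\ge u_{i+1}$. For a list $q$ of nonnegative integers with sum $|q|=n$, let $B(q)$ count the pairs $(w,u)$ with no bad position and with $u$ of content $q$. Zero entries of $q$ may be deleted, and $B(q)=1$ if $n=0$.

Encoding the middle factor of a normal sequence $(w,x,y)$ as in (1) gives
$$b_{n,3}(y)=B\big(c(L(y))\big).$$
We use the following case of the inversion formula of Carlitz, Scoville and Vaughan [3]; see also [10]:
$$\Big(\sum_{m\ge0}\frac{(-1)^mh_m(t)}{m!}\Big)\Big(\sum_q\frac{B(q)\,t^q}{|q|!}\Big)=1.\tag{3}$$

To prove it, take $|q|=n\ge1$. The coefficient of $t^q/n!$ on the left counts, with sign $(-1)^m$, the triples $(w,u,m)$ such that $u$ has content $q$, $0\le m\le n$, every position $i<m$ is bad, and no position $i>m$ is bad. The factor $\binom nm$ chooses the set $\{w(1),\dots,w(m)\}$. A pair $(w,u)$ contributes only if its set of bad positions is $\{1,\dots,j\}$ for some $0\le j\le n-1$. It then contributes exactly for $m=j$ and $m=j+1$, and these terms cancel. This proves (3).

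(i) We have $b_{n,2}=b_{n,3}(\mathrm{id})=B(1,\dots,1)$. Take the coefficient of $t_1\cdots t_n$ in (3).

(ii) By the encoding, $b_{n,2}(\Delta_{n-r})$ counts the words of content $(n-r,1^r)$, where $1^r$ denotes $r$ entries equal to $1$.

(iii) Put
$$g_r=\sum_{n\ge r}B(n-r,1^r)\frac{z^n}{n!},\qquad T_j=\sum_{0\le k<j}\frac{(-z)^k}{k!}.$$
Substitute $t=(z,zs_1,\dots,zs_r)$ in (3). In the first factor, a product of $j$ distinct variables $s_i$ has coefficient $e^{-z}-T_j$. Taking the coefficient of $s_1\cdots s_r$ therefore gives $g_0=e^z$ and
$$g_r=\sum_{j=1}^r\binom rj(e^zT_j-1)\,g_{r-j}\qquad(r\ge1).$$
Thus $g_1=e^{2z}-e^z$ and $g_2=2e^{3z}-(z+3)e^{2z}+e^z$, which give the two explicit values.

By induction, $g_r$ is an integer combination of the series $z^ke^{iz}/k!$ with $i\ge1$, $k\ge0$ and $i+k\le r+1$. Only the term $j=1$ contributes to $e^{(r+1)z}$, so its coefficient is $r!$. The coefficient of $z^n/n!$ in $z^ke^{iz}/k!$ is
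$$\binom nk i^{\,n-k}=\binom nk i^{\,r+1-i-k}\cdot i^{\,n-r+i-1},$$
and the general formula follows.

(iv) The factors $x$ that can precede $\Delta_{n-1}$ are encoded by the words with $n-1$ letters $1$ and a single $2$. If the $2$ is in position $i+1$, then $c(L(x))=(i,n-i)$, with a zero entry deleted. Hence
$$b_{n,4}(\Delta_{n-1})=\sum_{i=0}^{n-1}B(i,n-i).$$
At $t=(z,z)$ we have $h_m=(m+1)z^m$, so the first factor of (3) is $(1-z)e^{-z}$. The second factor is therefore $e^z/(1-z)$, which means that $\sum_{i=0}^nB(i,n-i)=\sum_{i=0}^n n!/i!$. Subtract $B(n,0)=1$. ∎

## References

[1] E. A. Bender and D. E. Knuth, *Enumeration of plane partitions*, J. Combin. Theory Ser. A 13 (1972), 40–54.

[2] P. Biane and P. Dehornoy, *Dual Garside structure of braids and free cumulants of products*, arXiv:1407.1604.

[3] L. Carlitz, R. Scoville and T. Vaughan, *Enumeration of pairs of sequences by rises, falls and levels*, Manuscripta Math. 19 (1976), 211–243.

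[4] P. Dehornoy, *Combinatorics of normal sequences of braids*, J. Combin. Theory Ser. A 114 (2007), 389–409. Numbering follows arXiv:math/0511114.

[5] E. A. El-Rifai and H. R. Morton, *Algorithms for positive braids*, Quart. J. Math. Oxford 45 (1994), 479–497.

[6] D. B. A. Epstein et al., *Word Processing in Groups*, Jones and Bartlett, 1992.

[7] V. Gebhardt, *Computing growth functions of braid monoids and counting vertex-labelled bipartite graphs*, arXiv:1201.6506.

[8] I. M. Gessel, *Multipartite P-partitions and inner products of skew Schur functions*, Contemp. Math. 34 (1984), 289–317.

[9] F. Hivert, J.-C. Novelli and J.-Y. Thibon, *Sur une conjecture de Dehornoy*, C. R. Math. Acad. Sci. Paris 346 (2008), 375–378.

[10] J.-C. Novelli and J.-Y. Thibon, *Noncommutative Bessel symmetric functions*, arXiv:math/0602043.

[11] B. Rhoades, *Ordered set partition statistics and the Delta Conjecture*, arXiv:1605.04007.

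[12] L. Solomon, *A Mackey formula in the group ring of a Coxeter group*, J. Algebra 41 (1976), 255–264.

[13] R. P. Stanley, *Enumerative Combinatorics*, Vol. 2, Cambridge University Press, 1999.
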